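\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newenvironment{subproof}{\par\noindent {\it Subproof}.\ }{\hfill$\lozenge$\par\vspace{11pt}}
\DeclareMathOperator{\SForb}{S-Forb}

\title{\bf Cycles with two blocks in strong digraphs:\\ a short proof and a linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The oriented cycle $C(k,\ell)$ consists of two internally disjoint directed
paths, of lengths $k$ and $\ell$, from one vertex to another. Cohen, Havet,
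Lochet and Nisse proved that a strongly connected digraph with no subdivision of
$C(k,\ell)$ has chromatic number $O((k+\ell)^4)$, and Kim, Kim, Ma and Park
lowered this to $O((k+\ell)^2)$. We give a short self-contained proof of the
bound $14k-12$, for $k\geq\max\{\ell,2\}$.
\end{abstract}

\section{Introduction}

Which oriented cycles does a large chromatic number force in a digraph? For
paths there are good answers. Gallai~\cite{Gal68} and Roy~\cite{Roy67} showed
that every $n$-chromatic digraph has a directed path on $n$ vertices. For
$n\geq 4$, Addario-Berry, Havet and Thomass\'e~\cite{AHT07} showed that it also
has every oriented path on $n$ vertices with two {\it blocks}, that is, two
maximal directed subpaths. For cycles the answer is negative, even if
subdivisions are allowed: Cohen, Havet, Lochet and Nisse~\cite{CHLN} found
acyclic digraphs of arbitrarily large chromatic number in which all oriented
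cycles have arbitrarily many blocks.

Strong connectivity changes the picture. As in~\cite{CHLN}, let ${\cal S}$ be
the class of strong digraphs, let $\SForb(H)$ be the class of digraphs with no
subdivision of $H$, and let $\chi({\cal D})$ be the supremum of the chromatic
numbers in a class ${\cal D}$. Bondy~\cite{Bon76} proved that a strong digraph
of chromatic number $n\geq 2$ has a directed cycle of length at least $n$. The
next case is the cycle $C(k,\ell)$ with two blocks, of lengths $k$ and $\ell$.
It was raised in~\cite{AHT07}.

\begin{problem}\label{prob:two}
Is $\chi(\SForb(C(k,\ell))\cap{\cal S})$ finite, and if so, how large is it?
\end{problem}

Finiteness is the main theorem of~\cite{CHLN}.

\begin{theorem}[Cohen et al.~\cite{CHLN}]\label{thm:CHLN}
If $k$ and $\ell$ are positive integers with $k\geq\max\{\ell,3\}$, then
$$\chi(\SForb(C(k,\ell))\cap{\cal S})\leq (k+\ell-2)(k+\ell-3)(2\ell+2)(k+\ell+1).$$
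\end{theorem}

Its proof sorts the arcs into four classes by means of a breadth-first search
tree. Three of the classes are handled with the theorem on paths with two
blocks, one of them through a long case analysis.

Kim, Kim, Ma and Park~\cite{KKMP} improved the bound to $2(2k-3)(k+2\ell-1)$ and
asked for one in $O(k+\ell)$. They repeatedly contract longest cycles, apply
Bondy's theorem to what is left, and then study the trees of cycles that were
contracted. For this they first prove the bound $k+\ell$ for Hamiltonian
digraphs, when $k+\ell\geq 3$. Zheng, Lu, Wang and Chen~\cite{ZLWC} sharpened
the latter to $k+\ell-1$ when $k+\ell\geq 6$.\footnote{We refer to the version
of~\cite{ZLWC} on Hamiltonian digraphs. The preprint is also listed under the
title {\it Two-block cycles and the chromatic number of strongly connected
digraphs}. We have not read that version, and claim no priority over it.}
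Al Mniny and Ghazal~\cite{AG20} obtained the bound $3k$ for digraphs with a
Hamiltonian directed path.

In Section~\ref{sec:2blocks} we prove the following, without using any of these
results.

\begin{theorem}\label{thm:main}
If $k$ and $\ell$ are positive integers with $k\geq\max\{\ell,2\}$, then
$$\chi(\SForb(C(k,\ell))\cap{\cal S})\leq 14k-12.$$
\end{theorem}

This contains Theorem~\ref{thm:CHLN}, because for $k\geq 3$ the bound there is
at least $4(k-1)(k-2)(k+2)\geq 20(k-1)>14k-12$. It also gives the linear bound
asked for in~\cite{KKMP}. The order of growth cannot be improved, since the
complete digraph on $k+\ell-1$ vertices is too small to contain a subdivision of
$C(k,\ell)$.

The idea is to grow a strong set of vertices in rounds, so that each round
absorbs all the neighbours of the current set and adds a layer of chromatic
number $O(k)$. Arcs cannot skip a layer, so two palettes colour the whole
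digraph. To build a layer, we attach a largest possible system of disjoint long
ears. The remaining neighbours can then be attached by short paths only.

The tools are not new. Lemma~\ref{lem:path} adapts to paths an argument on
crossing chords from~\cite[Section~2]{KKMP}; see also~\cite{AG20}
and~\cite[Lemma~2.1]{ZLWC}. Lemma~\ref{lem:forest} is the maximal forest proof
of the Gallai--Roy theorem, as used in~\cite{EK07,AHT07}. Alternating two
palettes is the usual way to colour a graph by distance levels, and
treating long cycles first is also the strategy of~\cite{KKMP}. Our contribution
is the layering by strong sets and the choice of ears in Lemma~\ref{lem:grow}.

\section{Definitions}

Digraphs are finite and have no loops or parallel arcs, but two opposite arcs
are allowed. Adjacency, neighbours and colourings refer to the underlying graph.

A {\it dipath} is a directed path. Its {\it length} is its number of arcs and
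its {\it order} is its number of vertices. For vertices $x,y$ in this order on a
dipath $P$, we write $P[x,y]$ for the part from $x$ to $y$, $P[\cdot,x]$ for the
part up to $x$, and $P[x,\cdot]$ for the part from $x$ on. Concatenation is
denoted by $\odot$. A {\it subdivision of $C(k,\ell)$} is the union of two
internally disjoint dipaths, of lengths at least $k$ and $\ell$, with the same
initial vertex and the same terminal vertex.

Let $X$ be a set of vertices of a digraph $D$. We abbreviate $\chi(D[X])$ to
$\chi(X)$. We call $X$ {\it strong} if it is non-empty and $D[X]$ is strongly
connected. The set $N^+(X)$ consists of the vertices outside $X$ that have an
in-neighbour in $X$. The set $N^-(X)$ consists of those that have an
out-neighbour in $X$, and $N(X)=N^+(X)\cup N^-(X)$.

Reversing all arcs preserves strong sets, colourings and subdivisions of
$C(k,\ell)$, and exchanges $N^+$ with $N^-$. We refer to this as {\it
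directional duality}.

\section{Cycles with two blocks in strong digraphs}\label{sec:2blocks}

When $k\geq\ell$, a subdivision of $C(k,k)$ is also a subdivision of
$C(k,\ell)$. So it is enough to prove Theorem~\ref{thm:main} for $\ell=k$.
{\it Throughout this section, $k\geq 2$ and $D$ is a strong digraph with no
subdivision of $C(k,k)$.}

\subsection{Tools}

\begin{lemma}\label{lem:merge}
Let $S$ be a strong set. There are no two dipaths of order at least $k$ in $D-S$
that
\begin{itemize}
\item[(i)] start in $N^+(S)$, end at the same vertex and are otherwise disjoint, or
\item[(ii)] end in $N^-(S)$, start at the same vertex and are otherwise disjoint.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $P$ and $P'$ are as in (i), and let $s,s'\in S$ be in-neighbours of
their respective initial vertices. Precede $P$ by $s$, and precede $P'$ by a
dipath from $s$ to $s'$ in $D[S]$ (a single vertex if $s=s'$). The two resulting
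dipaths form a subdivision of $C(k,k)$, a contradiction. Case (ii) follows by
directional duality.
\end{proof}

\begin{lemma}\label{lem:path}
Every dipath $P$ of $D$ satisfies $\chi(V(P))\leq 2k+1$.
\end{lemma}
\begin{proof}
By greedy colouring, it suffices to find in every non-empty $U\subseteq V(P)$ a
vertex with at most $2k$ neighbours in $U$. List $U$ as $u_1,\dots,u_n$ in the
order of $P$. We may assume that there are adjacent vertices $u_i,u_j$ with
$j-i>k$, as otherwise $u_1$ will do. Choose them with $j$ minimum. Then
$u_{j-1}$ has at most $k$ neighbours before it in the list.

Suppose that $u_{j-1}$ has a neighbour $u_m$ with $m\geq j+k$. The dipaths
$P[u_i,u_{j-1}]$ and $P[u_j,u_m]$ are disjoint and have length at least $k$. An
arc joins their initial vertices and an arc joins their terminal vertices.
Whatever the directions of these two arcs, they complete a cycle with two
blocks, each block containing one of the two dipaths. This is a subdivision of
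$C(k,k)$, a contradiction. So $u_{j-1}$ also has at most $k$ neighbours after it
in the list.
\end{proof}

\begin{lemma}\label{lem:forest}
Let $Z$ be a non-empty set of vertices. Then $D-Z$ has a proper colouring $d$
with positive integers such that, for each $v\notin Z$, some dipath $Q_v$ of
$D-Z$ from $v$ to $N^-(Z)$ has the successive colours $d(v),d(v)-1,\dots,1$.
\end{lemma}
\begin{proof}
As $D$ is strong, we can assign to each $v\notin Z$ an out-neighbour $\sigma(v)$
so that iterating $\sigma$ always leads into $Z$. Let $Q_v$ be the dipath
$(v,\sigma(v),\sigma^2(v),\dots)$, stopped just before $Z$, and let $d(v)$ be
its order. Choose $\sigma$ so as to maximize $\sum_{v\notin Z} d(v)$.

Suppose that an arc $xy$ of $D-Z$ has $d(x)=d(y)$. Then $x$ is not on $Q_y$, so
we may reset $\sigma(x)$ to $y$. This increases $d(x)$ and decreases no value of
$d$, a contradiction. Hence $d$ is proper.
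\end{proof}

\subsection{The linear upper bound}

The next lemma builds one layer.

\begin{lemma}\label{lem:grow}
For every strong set $S$ there is a strong set $S'\supseteq S\cup N(S)$ with
$\chi(S'\setminus S)\leq 7k-6$.
\end{lemma}
\begin{proof}
An {\it ear} is a dipath of $D-S$, of order at least $2k-2$, that starts in
$N^+(S)$ and ends in $N^-(S)$. Choose a family ${\cal E}$ of pairwise disjoint
ears, possibly empty, for which the set $W$ of covered vertices is as large as
possible. The set $Z=S\cup W$ is strong.

Call the first $k-1$ vertices of each ear of ${\cal E}$ {\it early}, and its
other vertices {\it late}. For a vertex $x$ on $P\in{\cal E}$, the dipath
$P[\cdot,x]$ has order at least $k$ if $x$ is late, and $P[x,\cdot]$ has order
at least $k$ if $x$ is early.

\begin{claim}\label{claim:W}
$\chi(W)\leq 3k$.
\end{claim}
\begin{subproof}
Let $xy$ be an arc with $x$ on $P$ and $y$ on $P'$, where $P$ and $P'$ are
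distinct ears of ${\cal E}$. If $x$ and $y$ are both late, then
$P[\cdot,x]\odot(x,y)$ and $P'[\cdot,y]$ contradict Lemma~\ref{lem:merge}(i). If
both are early, then $P[x,\cdot]$ and $(x,y)\odot P'[y,\cdot]$ contradict
Lemma~\ref{lem:merge}(ii). So every arc between two ears has one early and one
late end.

Therefore all ears can share one set of $k-1$ colours for their early vertices.
By Lemma~\ref{lem:path}, they can share a further set of $2k+1$ colours for
their late vertices.
\end{subproof}

\begin{claim}\label{claim:short}
Every dipath of $D-Z$ from $N^+(S)$ to $N^-(Z)$ has order at most $2k-3$.
\end{claim}
\begin{subproof}
Suppose that such a dipath $Q$ has order at least $2k-2$. Let $x$ be its
terminal vertex and let $y\in Z$ be an out-neighbour of $x$. If $y\in S$, then
$Q$ is an ear that can be added to ${\cal E}$, contrary to the maximality of
$W$. So $y$ lies on some $P\in{\cal E}$.

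If $y$ is late, then $Q\odot(x,y)$ and $P[\cdot,y]$ contradict
Lemma~\ref{lem:merge}(i). If $y$ is early, replace $P$ in ${\cal E}$ by the ear
$Q\odot(x,y)\odot P[y,\cdot]$. The ears remain disjoint, and $W$ loses at most
$k-2$ vertices while gaining at least $2k-2$. This again contradicts maximality.
\end{subproof}

Apply Lemma~\ref{lem:forest} to $Z$, and let $R^+$ be the set of vertices on the
dipaths $Q_v$ with $v\in N^+(S)\setminus Z$. Each of these dipaths starts in
$N^+(Z)$ and ends in $N^-(Z)$, so $Z\cup R^+$ is strong, and it contains
$N^+(S)$. By Claim~\ref{claim:short}, the colouring $d$ takes values at most
$2k-3$ on $R^+$. Hence $\chi(R^+)\leq 2k-3$.

The choice of $W$ is unaffected by reversing all arcs. By directional duality,
there is thus a set $R^-$ with $\chi(R^-)\leq 2k-3$ such that $Z\cup R^-$ is
strong and contains $N^-(S)$. Now $S'=Z\cup R^+\cup R^-$ is strong and contains
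$S\cup N(S)$, and by Claim~\ref{claim:W},
$$\chi(S'\setminus S)\leq \chi(W)+\chi(R^+)+\chi(R^-)\leq 3k+2(2k-3)=7k-6.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S_0$ consist of a single vertex. As long as $S_i\neq V(D)$, obtain
$S_{i+1}$ from $S_i$ by Lemma~\ref{lem:grow}. Since $D$ is connected, these sets
grow until they reach $V(D)$. So the layers $L_0=S_0$ and
$L_i=S_i\setminus S_{i-1}$, $i\geq 1$, partition $V(D)$, and each of them is
$(7k-6)$-colourable.

All neighbours of a vertex of $L_i$ lie in $S_{i+1}$, so no arc joins $L_i$ and
$L_j$ when $j\geq i+2$. Use one palette of $7k-6$ colours on the even layers and
another on the odd layers. This gives $\chi(D)\leq 14k-12$.
\end{proof}

\section{Further research}

For $k\geq\max\{\ell,2\}$, the number in Problem~\ref{prob:two} lies between
$k+\ell-1$ and $14k-12$. The lower bound is not always exact, as a strong
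tournament on five vertices with no $C(4,1)$ shows~\cite{KKMP}. The Hamiltonian
case suggests the following sharper form of the problem, close to the original
question of~\cite{AHT07}.

\begin{problem}
Is $\chi(\SForb(C(k,\ell))\cap{\cal S})\leq k+\ell$ whenever $k+\ell\geq 3$?
\end{problem}

Cohen et al.~\cite{CHLN} also ask whether $\chi(\SForb(C)\cap{\cal S})$ is
finite for every oriented cycle $C$. Our final step uses the forbidden cycle
only through Lemma~\ref{lem:grow}, so a positive answer would follow from one to
the next problem.

\begin{problem}
Let $C$ be an oriented cycle. Is there a constant $c$ such that, in every
digraph of $\SForb(C)\cap{\cal S}$, each strong set $S$ lies in a strong set
$S'\supseteq S\cup N(S)$ with $\chi(S'\setminus S)\leq c$?
\end{problem}

\end{document}
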